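\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rz}{{\mathbb{R}}}
\newcommand{\cz}{{\mathbb{C}}}
\newcommand{\e}{{\mathrm{e}}}
\newcommand{\bsG}{{\boldsymbol G}}
\newcommand{\idG}{{\boldsymbol 1}_{\boldsymbol G}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\Cx}{C_{\mathrm{x}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exchange energy]{A new bound on the exchange energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upper bound on the best constant in the Lieb-Oxford inequality for
exchange energies is lowered from $1.249$ to $1.155$. The conjectured value
$1.092\ldots$ is confirmed for radial orbitals; in general it remains open.
\end{abstract}

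\maketitle

\section{Introduction}

Let $\gamma$ be a trace class operator in $L^2(\rz^3)$ with
$0\le\gamma\le1$ and with the density $\rho(x)=\gamma(x,x)$. Its exchange
energy is
\begin{equation}\label{X}
X(\gamma)=\frac12\iint_{\rz^3\times\rz^3}
\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy\,.
\end{equation}
If $\gamma$ is a projection, then $X(\gamma)$ is the amount by which the
Coulomb repulsion in the corresponding Slater determinant falls below the
classical self-energy of $\rho$. By the work of Lieb \cite{L} and of Lieb and
Oxford \cite{LO} the inequality
\begin{equation}\label{LOx}
X(\gamma)\le \Cx\int_{\rz^3}\rho^{4/3}\,dx
\end{equation}
holds with a constant independent of $\gamma$. In what follows $\Cx$ is the
smallest such constant.

There are two natural lower bounds on $\Cx$. The free Fermi gas gives Dirac's
constant $C_{\mathrm D}=\frac34(6/\pi)^{1/3}=0.9305\ldots$. Operators of rank
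one give the best constant $C_1$ in the scalar inequality
\begin{equation}\label{C1}
\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\le C_1\int\rho^{4/3}\,dx\,,
\qquad \rho\ge0\,,\quad\int\rho\,dx\le1\,.
\end{equation}
It is determined by the Lane-Emden equation, and $C_1\approx1.092$, see
\cite{GBH,LO}.

Perdew, Ruzsinszky, Sun and Burke \cite{PRSB} conjectured that the one-orbital
bound remains true for any number of particles, see also \cite{PS}. In our
notation this means
\begin{equation}\label{conj}
\Cx=C_1\,.
\end{equation}
The conjectured bound is one of the constraints built into the widely used
density functional SCAN \cite{SRP}. For a long time the only upper bounds on
$\Cx$ were those for general many-body states, namely $1.68$ in \cite{LO} and
$1.64$ in \cite{CH}. Lewin, Lieb and Seiringer \cite{LLS} reduced this number
to $1.58$ and gave the first estimate specific to exchange, $\Cx\le1.249$.
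This is the best bound known to us.

The main result of this paper (see \S4) is that
\begin{equation}\label{main}
\Cx\le1.155\,.
\end{equation}
In the units customary in density functional theory this bounds the
enhancement factor $\Cx/C_{\mathrm D}$ by $1.242$, compared with $1.343$ from
\cite{LLS} and the conjectured $1.174$. We stress that we do not prove
\eqref{conj} in general. The estimate \eqref{main} removes about three fifths
of the gap between $C_1$ and the previous bound.

Our approach has a parallel in the work of Hundertmark, Laptev and Weidl \cite{HLW} on
the Lieb-Thirring constants. They reduce a problem in several dimensions to an
inequality for operator-valued functions of one variable, and prove the latter
by majorization, with a constant independent of the auxiliary space. We take
as auxiliary space the span of the orbitals. Then \eqref{LOx} becomes the
version of \eqref{C1} for matrix-valued densities, and the Pauli principle
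becomes a matrix inequality for their integral.

In \S3 we prove a Gagliardo-Nirenberg inequality for Hermitian matrix-valued
functions. It is reduced to one variable by the method of moving planes
\cite{GNN,BN}. In the resulting problem we use the matrix of cumulative
masses, a device which we take from \cite{BL} and \cite{RS}. One step is
numerical. It consists of the $23$ explicit minimizations in one variable
listed in Table~\ref{tab}. In \S4 we deduce \eqref{main} by a stationary
version of the fast diffusion argument of Carlen, Carrillo and Loss
\cite{CCL}.

Finally, in \S5 we show by majorization that the conjectured inequality holds
for any number of radial orbitals.

\section{Notation and Auxiliary Material}

Throughout, $\bsG=\cz^N$ with an arbitrary finite $N$, and $\idG$ is the
identity on $\bsG$. All matrices on $\bsG$ are Hermitian, and
$\lambda_1(A)\ge\dots\ge\lambda_N(A)$ are the eigenvalues of $A$. We write
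$B_R$ for the ball $\{|x|<R\}$ in $\rz^3$. For a matrix-valued function $A$ we
put
\begin{equation*}
T[A]=\sum_{k=1}^3\int\tr\Big(\frac{\partial A}{\partial x_k}\Big)^2dx\,.
\end{equation*}

If $f\in C^1(\rz)$, then the map $A\mapsto f(A)$ is continuously
differentiable. In an eigenbasis of $A$, with eigenvalues $\alpha_i$, its
derivative is
\begin{equation}\label{DK}
\big(Df(A)[Z]\big)_{ij}=
\frac{f(\alpha_i)-f(\alpha_j)}{\alpha_i-\alpha_j}\,Z_{ij}\,,
\end{equation}
where the quotient means $f'(\alpha_i)$ if $\alpha_i=\alpha_j$, see
\cite[\S V.3]{Bh}. In particular, the derivative of $\tr f(A)$ in the
direction $Z$ is $\tr f'(A)Z$.

Let $\{e_i\}$ and $\{e_j'\}$ be orthonormal eigenbases of $A$ and $B$, with
eigenvalues $\alpha_i$ and $\beta_j$. Then $\tr f(A)g(B)$ is the sum of the
numbers $f(\alpha_i)g(\beta_j)$ weighted with the doubly stochastic matrix
$|\langle e_i,e_j'\rangle|^2$. This gives the following well-known form of
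Klein's inequality.

\begin{lemma}\label{klein}
If $\sum_m f_m(\alpha)g_m(\beta)\ge0$ for all eigenvalues $\alpha$ of $A$ and
$\beta$ of $B$, then $\sum_m\tr f_m(A)g_m(B)\ge0$.
\end{lemma}

For example, $\tr(|A|-|B|)^2\le\tr(A-B)^2$, and therefore $T[|A|]\le T[A]$.

We also need the multiplier rule for convex problems \cite[\S8.3]{Lu}.

\begin{lemma}\label{lagrange}
Let $\mathcal C$ be a convex set containing $0$ and let $J$ be a concave
function on $\mathcal C$. Let $\mathcal N$ be a matrix-valued function on
$\mathcal C$ which is convex with respect to the order of matrices, with
$\mathcal N(0)=0$. If $u$ maximizes $J$ under the constraint
$\mathcal N\le\idG$, then there is a matrix $\Lambda\ge0$ such that $u$
maximizes $J-\tr\Lambda\mathcal N$ on $\mathcal C$.
\end{lemma}

\section{A Gagliardo-Nirenberg inequality for matrix-valued functions}

\subsection{Statement of the inequality}
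This section is devoted to the following estimate, in which the constant does
not depend on $N$.

\begin{theorem}\label{GN}
Let $A$ be a Hermitian matrix-valued function with entries in $H^1(\rz^3)$ and
let $\int A^2\,dx\le\idG$. Then
\begin{equation}\label{eq:GN}
T[A]\ge K\int_{\rz^3}\tr|A|^{10/3}\,dx\,,\qquad K=9.18\,.
\end{equation}
\end{theorem}

\noindent
\textbf{Remark.} For $N=1$ the best constant is numerically $9.578$, see
\cite{L2}. If $A$ is not required to be Hermitian, then \eqref{eq:GN} is the
Lieb-Thirring inequality \cite{LT} for vector-valued functions. In that
setting the constant cannot exceed the semiclassical value $9.116$, and the
result of Read and Schulz \cite{RS} gives $8.28$.
\vspace{2mm}

We first show that the solutions of the Euler-Lagrange equation are radial,
and then prove \eqref{eq:GN} for radial functions.

\subsection{Monotonicity and symmetry}
The function $t^\beta$ with $\beta>1$ is not operator monotone. For
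$2<\beta<3$ it retains just enough monotonicity for the maximum principle. The
next lemma is a form of the conditional positivity of the Loewner matrices of
$t^\beta$ found by Bhatia and Sano \cite{BS}.

\begin{lemma}[Monotonicity]\label{mono}
Let $2<\beta<3$ and let $A$, $B$ be positive definite matrices of norm at most
$\ell$. Let $\mu$ be the lowest eigenvalue of $B-A$ and let $e$ be a
corresponding unit eigenvector. Then
\begin{equation*}
\langle(B^\beta-A^\beta)e,e\rangle\ge-\beta\ell^{\beta-1}|\mu|\,.
\end{equation*}
\end{lemma}

\begin{proof}
The matrix $Z=B-A-\mu\idG$ is nonnegative and $Ze=0$. For $f(t)=t^\beta$ we
have, with a constant $c_\beta>0$,
\begin{equation*}
f(t)=c_\beta\int_0^\infty
\Big(t^2-\sigma t+\sigma^2-\frac{\sigma^3}{t+\sigma}\Big)\,
\sigma^{\beta-3}\,d\sigma\,,
\end{equation*}
since the expression in brackets equals $t^3/(t+\sigma)$. At a positive
definite matrix $U$ the derivative of this expression in the direction $Z$ is
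\begin{equation*}
UZ+ZU-\sigma Z+\sigma^3(U+\sigma)^{-1}Z(U+\sigma)^{-1}\,.
\end{equation*}
The first three terms have expectation zero in the vector $e$, and the last
one is nonnegative. Hence $\langle Df(U)[Z]e,e\rangle\ge0$ and
\begin{equation*}
\langle Df(U)[B-A]e,e\rangle\ge\mu\beta\langle U^{\beta-1}e,e\rangle\,.
\end{equation*}
It remains to put $U=A+\tau(B-A)$ and to integrate over $0\le\tau\le1$.
\end{proof}

\begin{lemma}[Symmetry]\label{sym}
Let $3<q<4$, $\kappa>0$ and let $\Lambda\ge0$ be a constant matrix. Suppose
that $A\in C^2(\overline{B_R})$ is nonnegative, vanishes on $\partial B_R$ and
satisfies
\begin{equation}\label{EL}
-\Delta A+\tfrac12(\Lambda A+A\Lambda)=\kappa A^{q-1}\,.
\end{equation}
Then $A$ is radial.
\end{lemma}

\begin{proof}
We begin by reducing to the case where $A$ is positive definite in $B_R$. If
$\Delta_D$ is the Dirichlet Laplacian in $B_R$, then \eqref{EL} gives
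\begin{equation*}
A=\kappa\int_0^\infty
\e^{-t\Lambda/2}\big(\e^{t\Delta_D}A^{q-1}\big)\e^{-t\Lambda/2}\,dt\,.
\end{equation*}
Suppose that $A(x_0)e=0$ for some $x_0\in B_R$. The heat kernel is strictly
positive, so $A(x)\e^{-t\Lambda/2}e=0$ for all $x\in B_R$ and $t\ge0$. Thus
the kernel of $A(x)$ does not depend on $x\in B_R$ and is invariant under
$\Lambda$. We may therefore restrict $A$ and $\Lambda$ to its orthogonal
complement.

For $0<\tau<R$ let $\Sigma_\tau=\{x\in B_R:x_1>\tau\}$ and
$x^\tau=(2\tau-x_1,x_2,x_3)$. Put
\begin{equation*}
D(x)=A(x^\tau)-A(x)\,,\qquad \mu_\tau(x)=\lambda_N(D(x))\,,
\qquad x\in\overline{\Sigma_\tau}\,.
\end{equation*}
The function $\mu_\tau$ is Lipschitz. It vanishes on the flat part of
$\partial\Sigma_\tau$ and is strictly positive on the rest of the boundary.

Fix $x\in\Sigma_\tau$ and let $e$ be a unit eigenvector of $D(x)$
corresponding to $\mu_\tau(x)$. By \eqref{EL} and Lemma~\ref{mono},
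\begin{align*}
-\langle\Delta D(x)e,e\rangle
&=\kappa\big\langle\big(A(x^\tau)^{q-1}-A(x)^{q-1}\big)e,e\big\rangle
-\mu_\tau(x)\langle\Lambda e,e\rangle\\
&\ge-c\,|\mu_\tau(x)|\,,
\end{align*}
with $c$ independent of $x$ and $\tau$. The $C^2$-function
$\langle D(\cdot)e,e\rangle$ lies above $\mu_\tau$ and touches it at $x$. Since
this is so at every point, the Blaschke-Privalov criterion for superharmonic
functions yields
\begin{equation}\label{super}
-\Delta\mu_\tau+c\,|\mu_\tau|\ge0\qquad\text{in }\Sigma_\tau
\end{equation}
in the sense of distributions.

The rest is the scalar argument of \cite{BN}. Testing \eqref{super} with the
negative part $(\mu_\tau)_-\in H^1_0(\Sigma_\tau)$ we find
$\|\nabla(\mu_\tau)_-\|_2^2\le c\|(\mu_\tau)_-\|_2^2$. By Sobolev's inequality
there is an $\eta>0$, independent of $\tau$, such that
\begin{equation}\label{small}
|\{\mu_\tau<0\}|<\eta\qquad\text{implies}\qquad\mu_\tau\ge0\,.
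\end{equation}
The set of those $\tau\in(0,R)$ for which $\mu_\tau\ge0$ is closed in $(0,R)$,
and by \eqref{small} it contains all $\tau$ near $R$. It is also open. Indeed,
if $\mu_\tau\ge0$, then $\mu_\tau>0$ in $\Sigma_\tau$ by \eqref{super} and the
strong maximum principle. On a compact subset of $\Sigma_\tau$ of almost full
measure this strict inequality persists for nearby values of $\tau$, and
\eqref{small} applies.

Hence $\mu_\tau\ge0$ for all $\tau$. Letting $\tau\to0$ we obtain
$A(-x_1,x_2,x_3)\ge A(x)$ for $x_1>0$. The direction of the first axis is
arbitrary, so $A$ is invariant under all reflections fixing the origin.
\end{proof}

\subsection{An inequality in two real variables}
For $a\ge0$ and $s\ge0$ define
\begin{equation}\label{F}
F(a,s)=\frac{16}{5}\,a^{7/2}-1.71\,a^{10/3}+\frac{15}{256}\,a^2
+\frac12\,s\,a^{3/2}-\frac{144}{25}\,s^2a\,.
\end{equation}

\begin{lemma}\label{scalar}
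There is a continuous function $p$ on $[0,0.99]$ such that, with
$Y(s)=2\int_0^sp(\sigma)\,d\sigma$,
\begin{equation}\label{HJ}
F(a,s)+Y(s)-p(s)\,a^2\ge0
\qquad\text{for all}\quad a\ge0\,,\quad0\le s\le0.99\,.
\end{equation}
\end{lemma}

\begin{table}[ht]
\small
\begin{tabular}{r|l|r|l|l|c|r}
$i$&\multicolumn{1}{c|}{$s_i$}&\multicolumn{1}{c|}{$p_i$}&
\multicolumn{1}{c|}{$Y(s_i)$}&\multicolumn{1}{c|}{$y_i$}&$a_i$&
\multicolumn{1}{c}{$m_i$}\\ \hline
0&0&$0.058$&0&0&0.01&$0.0581$\\
1&0.001&$0.091$&0.000149&0.000116&0.08&$0.0916$\\
2&0.003&$0.131$&0.000593&0.000535&0.13&$0.1311$\\
3&0.007&$0.188$&0.001869&0.00172&0.17&$0.1881$\\
4&0.014&$0.269$&0.005068&0.00476&0.22&$0.2697$\\
5&0.025&$0.379$&0.012196&0.01171&0.28&$0.3795$\\
6&0.04&$0.508$&0.025501&0.02476&0.34&$0.5085$\\
7&0.06&$0.655$&0.048761&0.04733&0.40&$0.6553$\\
8&0.09&$0.845$&0.093761&0.09165&0.48&$0.8455$\\
9&0.13&$1.056$&0.169801&0.16718&0.56&$1.0562$\\
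10&0.18&$1.265$&0.285851&0.2831&0.63&$1.2655$\\
11&0.24&$1.448$&0.448631&0.4457&0.70&$1.4488$\\
12&0.32&$1.592$&0.691831&0.68895&0.77&$1.5921$\\
13&0.41&$1.625$&0.981361&0.9806&0.82&$1.6260$\\
14&0.51&$1.493$&1.293161&1.2931&0.85&$1.4931$\\
15&0.61&$1.154$&1.557861&1.5578&0.85&$1.1547$\\
16&0.70&$0.620$&1.717521&1.7175&0.82&$0.6209$\\
17&0.78&$-0.131$&1.756641&1.7566&0.77&$-0.1303$\\
18&0.85&$-1.174$&1.665291&1.6652&0.68&$-1.1731$\\
19&0.91&$-2.740$&1.430451&1.4304&0.56&$-2.7390$\\
20&0.95&$-4.880$&1.125651&1.1256&0.42&$-4.8730$\\
21&0.98&$-10.300$&0.670251&0.6702&0.25&$-10.2400$\\
22&0.99&$-25.000$&0.317251&0.3172&0.11&$-23.5700$
\end{tabular}
\vspace{2mm}
\caption{The values $s_i$, $p_i$, $Y(s_i)$ and $y_i$ are exact. The function
$h_i$ has its minimum near $a_i$, and $m_i$ is a lower bound for this
minimum.}\label{tab}
\end{table}

\begin{proof}
Let $p$ and $y$ be the piecewise linear functions which take the values $p_i$
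and $y_i$ at the points $s_i$ of Table~\ref{tab}. Then
$Y(s_{i+1})=Y(s_i)+(p_i+p_{i+1})(s_{i+1}-s_i)$, and this gives the column
$Y(s_i)$.

We claim that $Y\ge y$. On $[0,s_1]$ the function $Y$ is convex, so
$Y(s)\ge2p_0s=y(s)$. On $[s_i,s_{i+1}]$ with $i\ge1$ the parabola $Y$ lies at
most
\begin{equation*}
\delta_i=\tfrac14\max\{p_{i+1}-p_i,0\}\,(s_{i+1}-s_i)
\end{equation*}
below its chord. The table shows that $y_i\le Y(s_i)-\delta_i$ and
$y_{i+1}\le Y(s_{i+1})-\delta_i$, which proves the claim.

For fixed $a$ the function $F(a,s)+y(s)-p(s)a^2$ is concave in $s$ on each
interval $[s_i,s_{i+1}]$. It is therefore enough to check that it is
nonnegative at the points $s_i$, that is,
\begin{equation}\label{nodes}
p_i\le\inf_{a>0}h_i(a)\,,\qquad h_i(a)=a^{-2}\big(F(a,s_i)+y_i\big)\,.
\end{equation}
For $i=0$ the minimum is attained at $a=0.475^6$ and equals
$\frac{15}{256}-0.19\cdot0.475^8>0.0581$.

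For $i\ge1$ the function $h_i$ has exactly one critical point. Indeed,
$a^3h_i'(a)=\omega(a)-2y_i$, where
\begin{equation*}
\omega(a)=4.8\,a^{7/2}-2.28\,a^{10/3}-\tfrac14s_ia^{3/2}+5.76\,s_i^2a\,.
\end{equation*}
If $a\le1/40$, then $\omega(a)\le2\cdot10^{-6}+0.15\,s_i^2<2y_i$. If
$a\ge1/40$, then by completing the square in $s_i$ we get
\begin{equation*}
a\,\omega'(a)\ge a^2\big[a^{4/3}(16.8\,a^{1/6}-7.6)-0.0062\big]>0\,.
\end{equation*}
Thus the minimum of $h_i$ is its value at the only zero of $\omega-2y_i$. Its
evaluation gives the last two columns of the table. In every line
$m_i\ge p_i$, and \eqref{nodes} follows.
\end{proof}

\subsection{Radial functions}

\begin{lemma}\label{radial}
The inequality \eqref{eq:GN} holds for every nonnegative radial function
$A\in C^1(\overline{B_R})$ which vanishes on $\partial B_R$ and satisfies
$\int A^2\,dx\le\idG$.
\end{lemma}

\begin{proof}
We show that
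\begin{equation}\label{rad1}
T[A]\ge1.71\,(4\pi)^{2/3}\int\tr A^{10/3}\,dx
\qquad\text{if}\qquad\int A^2\,dx\le0.99\cdot\idG\,.
\end{equation}
The lemma then follows by applying \eqref{rad1} to $\sqrt{0.99}\,A$, because
$1.71\,(4\pi\cdot0.99)^{2/3}>9.181$.

Extend $A$ by zero, write $|x|=r=\e^t$ and introduce the matrices
\begin{equation*}
a(t)=\sqrt{4\pi}\,r^{3/2}A(r)\,,\qquad S(t)=\int_{B_r}A^2\,dx\,.
\end{equation*}
Then $S'=a^2$ and $0\le S\le0.99\cdot\idG$. With $b=a'-\frac32a$ we have
\begin{equation}\label{TP}
T[A]=\int_\rz\e^{-2t}\tr b^2\,dt\,,\qquad
(4\pi)^{2/3}\!\int\tr A^{10/3}dx=\int_\rz\e^{-2t}\tr a^{10/3}\,dt\,.
\end{equation}

Consider the function
\begin{equation*}
\Gamma(t)=\tfrac85\tr Sa^{3/2}+\tfrac1{32}\tr a^2\,.
\end{equation*}
By \eqref{DK} its derivative is $\Gamma'=\tr Wa'+\frac85\tr a^{7/2}$. Here $W$
is the Hermitian matrix which in an eigenbasis of $a$, with eigenvalues
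$\alpha_i$, has the entries
\begin{equation*}
W_{ij}=\frac85\,\frac{\alpha_i^{3/2}-\alpha_j^{3/2}}{\alpha_i-\alpha_j}\,S_{ij}
+\frac1{16}\,\alpha_i\delta_{ij}\,.
\end{equation*}
The difference quotient is the mean value of $\frac32\sqrt\alpha$ between
$\alpha_i$ and $\alpha_j$, so its square does not exceed
$\frac94\cdot\frac12(\alpha_i+\alpha_j)$. Consequently
\begin{align*}
\tr Wa&=\tfrac{12}5\tr Sa^{3/2}+\tfrac1{16}\tr a^2\,,\\
\tr W^2&\le\tfrac{144}{25}\tr S^2a+\tfrac3{10}\tr Sa^{3/2}
+\tfrac1{256}\tr a^2\,.
\end{align*}
From $\tr(b+W)^2\ge0$ we obtain
\begin{equation*}
\tr b^2\ge-2\Gamma'+\tfrac{16}5\tr a^{7/2}+3\tr Wa-\tr W^2\,.
\end{equation*}
Since $\Gamma=O(r^3)$ as $r\to0$ and $\Gamma=0$ for $r\ge R$, we have
$\int\e^{-2t}\Gamma'dt=2\int\e^{-2t}\Gamma\,dt$. Collecting the terms we find
\begin{multline}\label{rad2}
T[A]\ge\int_\rz\e^{-2t}\,
\tr\Big[\tfrac{16}5a^{7/2}+\tfrac{15}{256}a^2\\
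+\tfrac12Sa^{3/2}-\tfrac{144}{25}S^2a\Big]\,dt\,.
\end{multline}

Now let $p$ and $Y$ be the functions from Lemma~\ref{scalar}. The derivative
of $\tr Y(S)$ is $2\tr p(S)a^2$. Moreover, $\tr Y(S)$ is bounded and is
$O(r^3)$ as $r\to0$. An integration by parts therefore gives
\begin{equation}\label{null}
\int_\rz\e^{-2t}\tr\big[Y(S)-p(S)a^2\big]\,dt=0\,.
\end{equation}
We add \eqref{null} to \eqref{rad2} and subtract $1.71$ times the second
integral in \eqref{TP}. The resulting integrand is $\e^{-2t}$ times the trace
of the left hand side of \eqref{HJ}, with the matrices $a$ and $S$ in place of
the numbers $a$ and $s$. Each of its terms is a product of a function of $a$
and a function of $S$. By Lemmas \ref{klein} and \ref{scalar} this trace is
nonnegative, and \eqref{rad1} is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{GN}}
Multiplication by a cut-off function with values in $[0,1]$ preserves the
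constraint. So it suffices to consider the class $\mathcal A$ of Hermitian
functions $A\in H^1_0(B_R)$ with $\int A^2dx\le\idG$. Put
\begin{equation*}
I_q[A]=K\int\tr|A|^q\,dx-T[A]
\end{equation*}
and suppose that $I_{10/3}[A_0]>0$ for some $A_0\in\mathcal A$. Then there is
a $\delta>0$ such that $\sup_{\mathcal A}I_q\ge\delta$ for all $q\in(3,10/3)$
sufficiently close to $10/3$.

Fix such a $q$. On $\mathcal A$ the scalar Gagliardo-Nirenberg inequality gives
$\int\tr|A|^q\,dx\le c_N\,T[A]^{3(q-2)/4}$, and the exponent is less than one.
By Rellich's theorem $I_q$ has a maximizer $A$ on $\mathcal A$. Replacing $A$
by $|A|$ we may assume that $A\ge0$.

The function $\tr|\cdot|^q$ is convex and lies above its tangent at $A$. Hence
$A$ also maximizes the concave functional
\begin{equation*}
B\mapsto Kq\int\tr A^{q-1}B\,dx-T[B]
\end{equation*}
on $\mathcal A$. Lemma~\ref{lagrange} with $\mathcal N(B)=\int B^2dx$ shows
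that $A$ solves \eqref{EL} with $\kappa=Kq/2$ and some $\Lambda\ge0$. The
right hand side of \eqref{EL} belongs to $L^2(B_R)$. Thus $A$ is in
$H^2(B_R)$, is H\"older continuous, and by Schauder's estimates belongs to
$C^2(\overline{B_R})$.

According to Lemma~\ref{sym} the function $A$ is radial, and
Lemma~\ref{radial} gives $I_{10/3}[A]\le0$. Write
$q=\frac{10}3(1-\theta)+2\theta$ with $0<\theta<1$. Since
$t^q\le t^{10/3}+\theta t^2$ for $t\ge0$, we arrive at
\begin{equation*}
\delta\le I_q[A]\le K\theta\int\tr A^2\,dx\le K\theta N\,.
\end{equation*}
This is impossible for $q$ close to $10/3$, and the theorem follows.

\section{The estimate on the constant $\Cx$}

\subsection{Matrix-valued densities}
For a measurable function $M$ on $\rz^3$ whose values are nonnegative matrices
we define
\begin{equation*}
X[M]=\frac12\iint\frac{\tr M(x)M(y)}{|x-y|}\,dx\,dy\,.
\end{equation*}
Note that the integrand is nonnegative.

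\begin{theorem}\label{thmM}
Let $M(x)\ge0$ and $\int M\,dx\le\idG$. Then, with $K=9.18$,
\begin{equation}\label{eq:M}
X[M]\le\frac{27\pi}{8K}\int_{\rz^3}\tr M^{4/3}\,dx
\le1.155\int_{\rz^3}\tr M^{4/3}\,dx\,.
\end{equation}
\end{theorem}

\noindent
\textbf{Remark.} The proof works for any constant $K$ for which
\eqref{eq:GN} holds for all $N$. The value $8.28$ coming from the
Lieb-Thirring inequality would give only $1.28$, and the semiclassical value
would give $1.163$. If \eqref{eq:GN} were true with the scalar constant, we
would obtain $\Cx\le1.108$. This is the limit of the method, so the
conjecture \eqref{conj} requires a further idea.

\begin{proof}[Proof of Theorem~\ref{thmM}]
Suppose that $C>0$ and that $X[M_0]>C\int\tr M_0^{4/3}dx$ for some admissible
$M_0$. We have to show that $C\le27\pi/(8K)$. By monotone convergence we may
assume that $M_0$ is bounded and has compact support.

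Let $G_R(x,y)$ be the Dirichlet Green function of $-(4\pi)^{-1}\Delta$ in
$B_R$. It increases to $|x-y|^{-1}$ as $R\to\infty$. Put
$E(t)=Ct^{4/3}+\varepsilon t^2$ and
\begin{equation*}
J[M]=\frac12\iint_{B_R\times B_R}G_R(x,y)\tr M(x)M(y)\,dx\,dy
-\int_{B_R}\tr E(M)\,dx\,.
\end{equation*}
We fix $R$ so large and $\varepsilon>0$ so small that $J[M_0]>0$, and maximize
$J$ over all $M\in L^2(B_R)$ with $M\ge0$ and $\int M\,dx\le\idG$. On this
closed convex set the double integral is weakly continuous and grows at most
linearly in $\|M\|_2$. The second term is convex and grows quadratically.
Hence there is a maximizer $M$, and $M\ne0$.

Let $\Phi(x)=\int G_R(x,y)M(y)\,dy$. Then $\Phi\in H^2(B_R)\cap H^1_0(B_R)$,
so $\Phi$ is continuous on $\overline{B_R}$. Since the kernel $G_R$ is positive
definite, $M$ also maximizes the concave functional
$\tilde M\mapsto\int\tr(\Phi\tilde M-E(\tilde M))\,dx$ on the same set. By
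Lemma~\ref{lagrange} there is a matrix $\Lambda\ge0$ such that $M$ maximizes
\begin{equation*}
\tilde M\mapsto\int_{B_R}\tr\big(\Psi\tilde M-E(\tilde M)\big)\,dx\,,
\qquad\Psi=\Phi-\Lambda\,,
\end{equation*}
over all nonnegative $\tilde M\in L^2(B_R)$.

Let $\phi$ be the inverse function of $E'(t)=\frac43Ct^{1/3}+2\varepsilon t$
on $[0,\infty)$, extended by zero to the negative half-line. By Young's
inequality and Lemma~\ref{klein} the last integrand is maximal for
$\tilde M=\phi(\Psi)$. As it is strictly concave, we conclude that
\begin{equation}\label{LE}
M=\phi(\Psi)\,,\qquad-\Delta\Psi=4\pi M\,.
\end{equation}
The functions $\phi^{1/2}$ and $\phi^{2/3}$ belong to $C^1(\rz)$, and
$\Psi=-\Lambda\le0$ on $\partial B_R$. Therefore $A=M^{1/2}$ and $M^{2/3}$
belong to $H^1_0(B_R)$. Testing \eqref{LE} with $M^{2/3}$ we get
\begin{equation}\label{test}
4\pi\int\tr A^{10/3}\,dx=\sum_{k=1}^3\int\tr
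\frac{\partial\Psi}{\partial x_k}\,
\frac{\partial\phi^{2/3}(\Psi)}{\partial x_k}\,dx\,.
\end{equation}

Let $\alpha>\beta$ and put $\xi=\phi(\alpha)$, $\zeta=\phi(\beta)$. The
definition of $\phi$ gives $\alpha-\beta\ge\frac43C(\xi^{1/3}-\zeta^{1/3})$. By
the Cauchy-Schwarz inequality,
\begin{align*}
(\xi^{1/2}-\zeta^{1/2})^2
&\le\frac14\int_\zeta^\xi t^{-2/3}dt\int_\zeta^\xi t^{-1/3}dt\\
&=\frac98\,(\xi^{1/3}-\zeta^{1/3})(\xi^{2/3}-\zeta^{2/3})\,.
\end{align*}
Together these two bounds yield
\begin{equation*}
\frac{\phi^{2/3}(\alpha)-\phi^{2/3}(\beta)}{\alpha-\beta}\ge\frac{32\,C}{27}
\left(\frac{\phi^{1/2}(\alpha)-\phi^{1/2}(\beta)}{\alpha-\beta}\right)^2 .
\end{equation*}
In view of \eqref{DK}, applied in an eigenbasis of $\Psi(x)$, the right hand
side of \eqref{test} is at least $\frac{32}{27}C\,T[A]$. Since
$\int A^2dx=\int M\,dx\le\idG$, Theorem~\ref{GN} now implies
\begin{equation*}
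4\pi\int\tr A^{10/3}\,dx\ge\frac{32}{27}\,CK\int\tr A^{10/3}\,dx\,.
\end{equation*}
The integral is finite and positive. Thus $C\le27\pi/(8K)$.
\end{proof}

\subsection{The main result}
We include spin. Let $\gamma$ be a trace class operator in
$L^2(\rz^3,\cz^n)$. Its kernel $\gamma(x,y)$ is an $n\times n$ matrix, and
$X(\gamma)$ is defined by \eqref{X} with the Hilbert-Schmidt norm of this
matrix in the numerator. Let $\brho(x)=\gamma(x,x)$ be the spin density
matrix.

\begin{theorem}\label{thmX}
For every $n\ge1$ and every trace class operator $\gamma$ in
$L^2(\rz^3,\cz^n)$ with $0\le\gamma\le1$,
\begin{equation}\label{eq:X}
X(\gamma)\le1.155\int_{\rz^3}\tr\brho^{4/3}\,dx\,.
\end{equation}
In particular, $\Cx\le1.155$.
\end{theorem}

\begin{proof}
Assume first that $\gamma$ has finite rank $N$, with orthonormal
eigenfunctions $u_j$ and eigenvalues $0<\nu_j\le1$. Let $v(x)$ be the
$n\times N$ matrix with the columns $\sqrt{\nu_j}\,u_j(x)$ and put
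\begin{equation}\label{defM}
M(x)=v(x)^*v(x)\,.
\end{equation}
Then $\int M\,dx=\operatorname{diag}(\nu_j)\le\idG$. Since
$\gamma(x,y)=v(x)v(y)^*$, we have $X(\gamma)=X[M]$. The matrices $M=v^*v$ and
$\brho=vv^*$ have the same nonzero eigenvalues. So \eqref{eq:X} is a special
case of \eqref{eq:M}.

In general we truncate the spectral decomposition of $\gamma$. This does not
increase $\tr\brho^{4/3}$. The truncated kernels converge in $L^2$, and hence
almost everywhere along a subsequence. It remains to apply Fatou's lemma.
\end{proof}

\noindent
\textbf{Remark.} No collinearity of the spins is assumed in
Theorem~\ref{thmX}. For spin-unpolarized electrons, where $n=2$ and $\brho$ is
$\rho/2$ times the identity, it gives
$X(\gamma)\le0.917\int\rho^{4/3}dx$. The conjectured constant in this case is
$2^{-1/3}C_1\approx0.867$.

\section{The sharp constant for radial orbitals}

If $M$ is radial, then the ordered eigenvalues of the cumulative mass matrix
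reduce the problem to the scalar one without any loss.

\begin{theorem}\label{thmR}
Let $M(x)\ge0$ depend only on $|x|$ and let $\int M\,dx\le\idG$. Then
\begin{equation*}
X[M]\le C_1\int_{\rz^3}\tr M^{4/3}\,dx\,.
\end{equation*}
\end{theorem}

\begin{proof}
Put $S(r)=\int_{B_r}M\,dx$ and $\mu_j(r)=\lambda_j(S(r))$. These eigenvalues
are absolutely continuous and nondecreasing in $r$, with $\mu_j(0)=0$ and
$\mu_j\le1$. Hence the radial functions
\begin{equation*}
\rho_j(x)=\frac{\mu_j'(|x|)}{4\pi|x|^2}\,,\qquad j=1,\dots,N\,,
\end{equation*}
are admissible in \eqref{C1}. Newton's theorem gives
\begin{align*}
X[M]&=\frac12\int_0^\infty\tr S(r)^2\,\frac{dr}{r^2}
=\sum_{j=1}^N\frac12\int_0^\infty\mu_j(r)^2\,\frac{dr}{r^2}\\
&=\sum_{j=1}^N\frac12\iint\frac{\rho_j(x)\rho_j(y)}{|x-y|}\,dx\,dy
\le C_1\sum_{j=1}^N\int\rho_j^{4/3}\,dx\,.
\end{align*}
By Lidskii's theorem \cite[\S III.4]{Bh}, the vector with the components
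$\mu_j(r+h)-\mu_j(r)$ is majorized by the vector of eigenvalues of
$S(r+h)-S(r)$. Dividing by $h$ and letting $h\to0$ we see that, for almost
every $x$, the vector $(\rho_j(x))_j$ is majorized by the vector
$(\lambda_j(M(x)))_j$. The function $t^{4/3}$ is convex, so
$\sum_j\rho_j^{4/3}\le\tr M^{4/3}$ almost everywhere.
\end{proof}

If all eigenfunctions of $\gamma$ with nonzero eigenvalue are radial, then so
is the matrix \eqref{defM}. Repeating the proof of Theorem~\ref{thmX} we
obtain the conjecture of \cite{PRSB} for such operators.

\begin{corollary}
Let $0\le\gamma\le1$ be a trace class operator in $L^2(\rz^3,\cz^n)$ whose
range consists of radial functions. Then
\begin{equation*}
X(\gamma)\le C_1\int_{\rz^3}\tr\brho^{4/3}\,dx\,.
\end{equation*}
\end{corollary}

\noindent
\textbf{Remark.} The constant cannot be improved, since by Riesz's
rearrangement inequality it suffices to consider radial densities in
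\eqref{C1}.

\end{document}
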